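# On integral correspondences between supersingular K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ and $Y$ be supersingular K3 surfaces in characteristic $p$. For all $p$ outside a fixed finite set, we prove that a homomorphism of Picard lattices $N(X)\to N(Y)$ is induced by a cycle on $X\times Y$ with integer coefficients if and only if it respects the crystalline periods. Thus the integral Tate conjecture holds for $X\times Y$ in every codimension and at every prime, including $p$. The proof uses the recently announced algebraicity of the Kuga–Satake correspondence, applied to a single complex K3 surface.

Independently of that result, we determine all Tate classes on $X\times Y$. For $p\ge5$, there is at most one surface $Y\not\cong X$ for which products of curves and fibres do not span them.

## 0. Introduction

Let $X$ and $Y$ be supersingular K3 surfaces over an algebraically closed field $k$ of odd characteristic $p$. Their Picard lattices $N(X)$ and $N(Y)$ have rank 22. A 2-dimensional cycle on $X\times Y$ defines a homomorphism $N(X)\to N(Y)$. With rational coefficients, products of curves already give all homomorphisms. With integer coefficients they do not, because the Picard lattices are not unimodular.

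**Question 1.** *Which homomorphisms $N(X)\to N(Y)$ are induced by cycles on $X\times Y$ with integer coefficients?*

Crystalline cohomology gives a necessary condition. The group $V(X)=N(X)^*/N(X)$ is an $\mathbb F_p$-space of dimension $2\sigma$, where $\sigma=\sigma(X)$ is the Artin invariant [1]. The *period* of $X$ is a $\sigma$-dimensional subspace $K(X)\subset V(X)\otimes k$, introduced by Ogus [15] (see Sect. 1.1). Put
$$
\mathcal H(X,Y)=\{\,\bar f\in \operatorname{Hom}(V(X),V(Y))\mid \bar f K(X)\subset K(Y)\,\}.
\tag{0.1}
$$
We say that $f:N(X)\to N(Y)$ *respects the periods* if $fN(X)^*\subset N(Y)^*$ and the induced map $\bar f$ belongs to $\mathcal H(X,Y)$. Every cycle has this property. Let $W=W(k)$, and let $F$ be the crystalline Frobenius. By Sect. 2.1, sufficiency of this condition is the following case of the integral Tate conjecture.

**Question 2.** *Is every class $z\in H^4_{\rm cris}(X\times Y/W)$ with $Fz=p^2z$ a $\mathbb Z_p$-linear combination of classes of cycles?*

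The integral Tate conjecture is false for general varieties; see [4]. For $X\times Y$, its rational form and its part at primes $\ell\ne p$ are immediate. At $p$, the closest earlier result is the Torelli theorem of Ogus [16], which treats isometries. For complex K3 surfaces, algebraicity of Hodge isometries is due to Mukai [13] in special cases and to Buskin [3] in general, and the Hodge conjecture for products is the subject of the preprint [19]. The statements of [3] and [19] have rational coefficients.

We prove

**Theorem 1.** *There is an integer $c\neq0$ with the following property. Let $X$ and $Y$ be any supersingular K3 surfaces in characteristic $p\nmid 14c$. Then a homomorphism $N(X)\to N(Y)$ is induced by a cycle with integer coefficients if and only if it respects the periods.*

*Moreover, for all $i$ and all primes $\ell\ne p$, the cycle maps*
$$
CH^i(X\times Y)\otimes\mathbb Z_\ell\to H^{2i}_{\text{ét}}(X\times Y,\mathbb Z_\ell(i)),
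$$
$$
CH^i(X\times Y)\otimes\mathbb Z_p\to H^{2i}_{\rm cris}(X\times Y/W)^{F=p^i}
$$
*are surjective.*

We also find the groups (0.1). The ring $\mathbb E(X)=\mathcal H(X,X)$ has an involution $*$, the adjoint for the discriminant form.

**Theorem 2.** *Let $p\ge5$.*

*(a) Every non-zero element of $\mathcal H(X,Y)$ is bijective. In particular, $\mathbb E(X)$ is a finite field.*

*(b) If $*\neq1$ on $\mathbb E(X)$, then $\mathcal H(X,Y)\ne0$ only for $Y\cong X$. If $*=1$, then $\mathcal H(X,Y)\neq0$ for exactly one more surface $Y\cong X'$.*

*(c) The conclusions of Theorem 1 hold for $(X,Y)$, except possibly when $*=1$ and either $Y\cong X'$, or $Y\cong X$ and $\mathbb E(X)\ne\mathbb F_p$.*

The surface $X'$ exists for a general $X$ with $\sigma\ge2$. So for almost all $p$, such an $X$ is joined to exactly one other supersingular K3 surface by a cycle acting non-trivially on regular 2-forms. In contrast, $X$ has no Fourier–Mukai partner other than itself [10].

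Theorem 1 depends on the preprint [18], whose result we state as Theorem 3.1.1. Theorem 2 does not depend on it. We do not compute $c$, and for the finitely many primes dividing $14c$ our answer is incomplete.

Let us describe the proof. Every supersingular K3 surface in characteristic $p\nmid14$ is a reduction of one and the same surface, the generic K3 surface of degree 28. Hence one Kuga–Satake cycle, with one denominator, serves for all of them. Next, $\mathcal H(X,Y)$ need not contain any isometry, but $\mathcal H(X,Y)\otimes k$ is spanned by isometries. We lift these isometries to $W$ and show that they come from $W$-linear combinations of homomorphisms of Kuga–Satake varieties.

Reduction of Kuga–Satake varieties [9] modulo $p$ goes back to Deligne [5]. It was applied to divisors on supersingular surfaces in [12] and [11], among others. The idea of deducing algebraicity of similitudes from that of the Kuga–Satake correspondence appears, over $\mathbb C$ and with rational coefficients, in Varesco [23].

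## 1. Notation and known facts on supersingular K3 surfaces

### 1.1. Picard lattices and periods

We write $\varphi$ for the Frobenius automorphism of $k$ and of $W$. We also write $\varphi$ for $1\otimes\varphi$ on $M\otimes k$ and $M\otimes W$, where $M$ is a $\mathbb Z_p$-module. We use Lang's theorem in the following form: a finite-dimensional $k$-space, or a free $W$-module of finite rank, with a bijective $\varphi$-linear map has a basis of fixed vectors.

Crystalline cycle classes are integral [7]. They are compatible with the operations of intersection theory [6].

The following facts are in [1], [15] and [21]. The lattice $N(X)$ is even of signature $(1,21)$, and $1\le\sigma\le10$. It is the only even lattice of this signature with discriminant group $(\mathbb Z/p)^{2\sigma}$. The space $V=V(X)$ carries the non-degenerate form $p(x\cdot y)\bmod p$.

The $W$-lattice $H(X)=H^2_{\rm cris}(X/W)$ is unimodular, and
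$$
N(X)\otimes W\subset H(X)\subset N(X)^*\otimes W,\qquad F=p\varphi .
\tag{1.1.1}
$$
The period is $K=K(X)=H(X)/(N(X)\otimes W)$. (Ogus uses $\varphi^{-1}K$.) It satisfies
$$
K=K^\perp,\qquad \dim(K+\varphi K)=\sigma+1,\qquad K\cap V=0.
\tag{1.1.2}
$$
The last equality means that $H(X)^{F=p}=N(X)\otimes\mathbb Z_p$. By Lang's theorem, it also shows that $K$ has no non-zero $\varphi$-stable subspace.

Choose an orthogonal decomposition
$$
N(X)\otimes\mathbb Z_p=N_1(X)\oplus N_0(X),
\tag{1.1.3}
$$
where $N_1$ is unimodular and $N_0^*=p^{-1}N_0$. Then $V=p^{-1}N_0/N_0$ and
$$
H(X)=(N_1(X)\otimes W)\oplus H_0(X).
\tag{1.1.4}
$$
Here $H_0$ is unimodular of rank $2\sigma$, and $(H_0+\varphi H_0)/H_0$ has length one.

### 1.2. The Torelli theorem

Let $p\ge5$. Ogus [16] proved two statements.

- An isometry $N(X)\to N(Y)$ which respects the periods and takes an ample class to an ample class is induced by an isomorphism.
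- Every non-degenerate quadratic $\mathbb F_p$-space of dimension $2\sigma$, $1\le\sigma\le10$, with a subspace $K$ satisfying (1.1.2), comes from a supersingular K3 surface.

The quadratic space in the second statement is automatically non-split, since $K$ and $\varphi K$ belong to different families of maximal isotropic subspaces.

**Lemma 1.2.1.** *For $p\ge5$, every isometry in $\mathcal H(X,Y)$ is induced, up to sign, by an isomorphism of the surfaces.*

*Proof.* The lattices $N(X)$ and $N(Y)$ are isomorphic. Since $22\ge2\sigma+2$, the given isometry lifts to an isometry $N(X)\to N(Y)$ by [14, Theorem 1.14.2]. After composition with $\pm1$ and with reflections in $(-2)$-classes, the lift takes an ample class to an ample class. These reflections act trivially on $V(Y)$. Now apply the first statement above. ∎

### 1.3. A polarization of fixed degree

**Lemma 1.3.1.** *If $p\nmid14$, every supersingular K3 surface has a primitive ample class $h$ with $h^2=28$.*

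*Proof.* Let $E$ be a supersingular elliptic curve. The Kummer surface $X_1$ of $E\times E$ has $\sigma=1$; see [15, §7]. Let $f_1,f_2$ be the fibre classes of its two projections to $E/\pm1$. Let $G_1,\dots,G_4$ be the double components of the four singular fibres of the first projection. Then $f_1\cdot f_2=2$, $f_1\cdot G_i=0$, $f_2\cdot G_i=1$ and $G_i^2=-2$. Put
$$
h=f_1+3f_2+G_1+G_2+G_3+G_4 .
\tag{1.3.1}
$$
We get $h^2=28$. The degree of $h$ is 1 on each $G_i$ and on each of the 16 exceptional curves. Any other irreducible curve has positive degree on $f_1+3f_2$, and hence on $h$. So $h$ is ample and primitive.

The lattice $h^\perp\otimes\mathbb Z_p$ has a unimodular orthogonal summand of rank 19. Take a hyperbolic pair $u,u'$ in this summand, and pass to the sublattice
$$
\{x\in N(X_1)\mid x\cdot u\equiv0\bmod p\}.
$$
It contains $h$. Over $\mathbb Z_p$ it is obtained by replacing $u'$ with $pu'$, so the discriminant group gains a summand $(\mathbb Z/p)^2$. A unimodular $\mathbb Z_p$-lattice of rank at least 3 contains a hyperbolic pair. Hence this step can be made nine times.

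By uniqueness, every $N(X)$ is therefore isomorphic to a sublattice of $N(X_1)$ containing $h$. In this sublattice no $(-2)$-class is orthogonal to $h$. A product of reflections and $\pm1$ takes $h$ to an ample class of $X$. ∎

## 2. Tate classes on $X\times Y$ and homomorphisms of periods

### 2.1. Reduction to a finite group

By Poincaré duality, $H(X)\otimes H(Y)=\operatorname{Hom}_W(H(X),H(Y))$. The classes with $F=p^2$ correspond to the homomorphisms commuting with $\varphi$. Denote this $\mathbb Z_p$-module by $T(X,Y)$.

**Proposition 2.1.1.** *There is an exact sequence*
$$
0\to N(X)\otimes N(Y)\otimes\mathbb Z_p\to T(X,Y)\to\mathcal H(X,Y)\to0 .
\tag{2.1.1}
$$

*Proof.* An element $f\in T(X,Y)$ preserves $\varphi$-invariants, so it maps $N(X)\otimes\mathbb Z_p$ to $N(Y)\otimes\mathbb Z_p$. The same applies to its adjoint. Hence $f$ also maps $N(X)^*\otimes\mathbb Z_p$ to $N(Y)^*\otimes\mathbb Z_p$, and it defines $\bar f\in\mathcal H(X,Y)$. We have $\bar f=0$ exactly when $f$ belongs to
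$$
\operatorname{Hom}(N(X)^*,N(Y))\otimes\mathbb Z_p=N(X)\otimes N(Y)\otimes\mathbb Z_p .
$$
Conversely, lift $\bar f\in\mathcal H(X,Y)$ to any homomorphism $N_0(X)\to N_0(Y)$, and extend it by zero on $N_1(X)$. Since $\bar fK(X)\subset K(Y)$, the result maps $H(X)$ to $H(Y)$. ∎

**Corollary 2.1.2.** *Assume that every element of $\mathcal H(X,Y)$ is induced by a cycle. Then all conclusions of Theorem 1 hold for $(X,Y)$.*

*Proof.* If $f:N(X)\to N(Y)$ respects the periods, subtract a cycle which induces $\bar f$. The difference lies in $N(X)\otimes N(Y)$, so it is a sum of products of curves.

By (2.1.1), $T(X,Y)$ is spanned by cycles. The other Künneth components of crystalline cohomology are handled by the equality $H(X)^{F=p}=N(X)\otimes\mathbb Z_p$ and its analogue for $Y$.

For $\ell\ne p$, the lattice $N(X)\otimes\mathbb Z_\ell$ is unimodular of rank 22, so it equals $H^2(X,\mathbb Z_\ell(1))$. The Künneth formula gives the $\ell$-adic statement. ∎

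### 2.2. Homomorphisms of periods

For a subspace $U\subset V$ we write $U_k=U\otimes k$.

**Lemma 2.2.1.** *For every subspace $U\subset V(X)$, either $K\cap U_k=0$ or $K+U_k=V_k$.*

*Proof.* Assume $K\cap U_k\ne0$. This space is not $\varphi$-stable, so it contains a vector $x$ with $\varphi x\notin K$. By (1.1.2), $K+\varphi K=K+k\,\varphi x$. Taking orthogonal complements, and using $\varphi x\in U_k$, we get
$$
K\cap\varphi K=K\cap(\varphi x)^\perp\supset K\cap U_k^\perp .
$$
Thus $\varphi^{-1}$ maps $K\cap U_k^\perp$ to itself. So $K\cap U_k^\perp=0$, which means $K+U_k=V_k$. ∎

**Theorem 2.2.2.** *For any odd $p$, every non-zero $\bar f\in\mathcal H(X,Y)$ is bijective.*

*Proof.* Let $U$ be the kernel of $\bar f$, let $I$ be its image, and put $r=\dim I>0$.

If $K(X)+U_k=V(X)_k$, then $I\subset K(Y)$, which contradicts (1.1.2). By Lemma 2.2.1, $\bar f$ is therefore injective on $K(X)$. Hence
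$$
\dim\bigl(K(Y)\cap I_k\bigr)\ge\sigma(X)>0 .
$$
By Lemma 2.2.1 for $Y$, this dimension equals $r-\sigma(Y)$. So $r\ge\sigma(X)+\sigma(Y)$. Since $r\le2\sigma(X)$ and $r\le2\sigma(Y)$, we get $r=2\sigma(X)=2\sigma(Y)$. ∎

By Wedderburn's theorem, $\mathbb E(X)$ is a field. Since the periods are maximal isotropic, the adjoint $\bar f^*$ of $\bar f\in\mathcal H(X,Y)$ lies in $\mathcal H(Y,X)$.

### 2.3. The surface $X'$, and cycles which come from isomorphisms

*Proof of Theorem 2.* Part (a) is Theorem 2.2.2.

Let $\lambda\in\mathbb E(X)$ be non-zero with $\lambda^*=\lambda$. The form $(x,\lambda y)$ on $V(X)$ is symmetric and non-degenerate, and $K(X)$ satisfies (1.1.2) for it. By Sect. 1.2, it defines a supersingular K3 surface $X_\lambda$. We have $\mathcal H(X,X_\lambda)\neq0$. Conversely, if $0\ne\bar f\in\mathcal H(X,Y)$, then $Y\cong X_\lambda$ for $\lambda=\bar f^*\bar f$, by Lemma 1.2.1.

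Further, $X_\lambda\cong X_{\lambda'}$ if and only if $\lambda'=\mu^*\mu\lambda$ for some $\mu\in\mathbb E(X)$. If $*\ne1$, there is one class of $\lambda$, because the norm of an extension of finite fields is surjective. If $*=1$, there are two classes: squares and non-squares. This proves (b).

For (c) we use Corollary 2.1.2. If $\mathcal H(X,Y)=0$, there is nothing to prove. If $Y=X$ and $\mathbb E(X)=\mathbb F_p$, the diagonal generates $\mathcal H(X,Y)$. It remains to treat $Y=X$ with $*\ne1$. Then $\mathbb E(X)=\mathbb F_{q^2}$ contains $q+1$ isometries. Their $\mathbb F_p$-span is a subfield with more than $q$ elements, so it is all of $\mathbb E(X)$. By Lemma 1.2.1, graphs of automorphisms generate $\mathbb E(X)$. ∎

*Remark 2.3.1.* The space $K\cap\varphi^{-1}K\cap\dots\cap\varphi^{1-\sigma}K$ is a line $ke$. Put $b_j=(e,\varphi^je)$. By [15, §3], $b_\sigma\neq0$, and $b_{\sigma+1},\dots,b_{2\sigma-1}$ are free parameters of the periods. The field $\mathbb E(X)$ embeds in $k$ through its action on $e$, and $\lambda b_j=(\lambda^*)^{p^j}b_j$ for $\lambda\in\mathbb E(X)$. So $b_{\sigma+1}\ne0$ forces $\mathbb E(X)=\mathbb F_p$. Thus $X'$ exists for a general $X$ with $\sigma\ge2$.

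*Remark 2.3.2.* The line of regular 2-forms in $H(X)/pH(X)$ is spanned by $p\varepsilon$, for any $\varepsilon\in\varphi^{-1}H(X)\setminus H(X)$. By Theorem 2.2.2, a Tate class $f$ acts non-trivially on this line if and only if $\bar f\ne0$.

## 3. The Kuga–Satake cycle modulo $p$

### 3.1. The generic K3 surface of degree 28

Let $S$ be a complex projective K3 surface, and let $T\subset H^2(S,\mathbb Q)$ be its transcendental cohomology. Its Kuga–Satake abelian variety $A$ has $H^1(A,\mathbb Q)=C^+(T)$, the even Clifford algebra. Right multiplications by elements of $C^+(T)$ belong to $\operatorname{End}(A)\otimes\mathbb Q$. For a fixed non-isotropic $v_0\in T$, the Kuga–Satake embedding is
$$
T(1)\to\operatorname{End}H^1(A,\mathbb Q),\qquad x\mapsto(u\mapsto xuv_0).
\tag{3.1.1}
$$
A polarization $\theta$ of $A$ identifies the target with $H^1(A,\mathbb Q)^{\otimes2}(1)$. See [8, Chapter 4].

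**Theorem 3.1.1 ([18]).** *For every complex projective K3 surface $S$, the Kuga–Satake embedding is induced by a cycle on $S\times A\times A$ with rational coefficients.*

Let $\mathcal M$ be the stack of primitively polarized K3 surfaces of degree 28. It is a Deligne–Mumford stack, smooth of relative dimension 19 over $\mathbb Z[1/14]$, and $\mathcal M_{\mathbb Q}$ is irreducible; see [20] and [8]. Let $\Omega$ be an algebraic closure of the function field of $\mathcal M_{\mathbb Q}$. From now on, $(S,h)$ is the corresponding polarized surface over $\Omega$. Put $g=2^{19}$.

If $A$ is an abelian variety of dimension $g$, a class in $H^2(S)\otimes H^{2g-1}(A)\otimes H^1(A)$ defines, by Poincaré duality, a linear map $\rho:H^2(S)\to\operatorname{End}H^1(A)$. We omit Tate twists.

**Proposition 3.1.2.** *There exist an abelian variety $A$ of dimension $g$ over $\Omega$, a cycle $Z\in CH^{g+1}(S\times A\times A)$ and an integer $c\ne0$ for which the following hold in $\ell$-adic and in de Rham cohomology.*

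*(i) The class of $Z$ lies in $H^2(S)\otimes H^{2g-1}(A)\otimes H^1(A)$.*

*(ii) For $x,y\in h^\perp$ we have*
$$
\rho(x)\rho(y)+\rho(y)\rho(x)=2c\,(x\cdot y).
\tag{3.1.2}
$$

*(iii) The maps $\rho(x)$ and the endomorphisms of $A$ generate the algebra $\operatorname{End}H^1(A)$.*

*Proof.* Embed $\Omega$ in $\mathbb C$. The Noether–Lefschetz divisors are defined over $\overline{\mathbb Q}$, so $S_{\mathbb C}$ has Picard number one. Thus $T=h^\perp$ has dimension 21.

Take the cycle of Theorem 3.1.1, and multiply it by $\theta^{g-1}$ on the first factor $A$. Apply the Künneth projectors, which are algebraic for surfaces and abelian varieties. Then clear denominators. We obtain a cycle $Z$ with property (i), for which $\rho|_T$ is a non-zero multiple of (3.1.1).

The map $\rho(x)\rho(y)$ is a fixed non-zero multiple of left multiplication by $xy$. This gives (3.1.2), and we can make $c$ an integer by multiplying $Z$ again. Since $\dim T$ is odd, the algebra $C^+(T)$ is central simple. Hence its left and right multiplications generate all linear maps. This gives (iii).

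The variety $A$, its endomorphisms and $Z$ are defined over a smooth finitely generated $\Omega$-subalgebra of $\mathbb C$. In Betti cohomology, properties (i)–(iii) are constant in the resulting family. Take the fibre at an $\Omega$-point and apply the comparison theorems. ∎

The integer $c$ is now fixed. It does not depend on $p$, $k$, $X$ or $Y$.

### 3.2. Reduction to a supersingular surface

**Proposition 3.2.1.** *Let $X$ be a supersingular K3 surface in characteristic $p\nmid14$, with a polarization $h$ as in Lemma 1.3.1. There exist a supersingular abelian variety $A_X$ of dimension $g$ over $k$ and a cycle $Z_X\in CH^{g+1}(X\times A_X\times A_X)$ satisfying (i) and (ii) in crystalline cohomology.*

*Thus, for $D_X=H^1_{\rm cris}(A_X/W)$, we have a $W$-linear map $\rho_X:H(X)\to\operatorname{End}_W(D_X)$. It satisfies*
$$
\rho_X(\varphi x)=F\rho_X(x)F^{-1},\qquad x\in H(X)[1/p].
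\tag{3.2.1}
$$

*Proof.* Take an étale chart of $\mathcal M$ at $(X,h)$ with an étale map to $\mathbb A^{19}_{\mathbb Z_{(p)}}$. Every residue class of $W$ modulo $p$ is uncountable. So the 19 coordinates of our point lift to elements of $W$ which are algebraically independent over $\mathbb Q$. By Hensel's lemma we get a projective lift of $(X,h)$ over $W$ whose generic fibre lies over the generic point of $\mathcal M_{\mathbb Q}$.

Its geometric generic fibre is a base change of $(S,h)$. Transport $A$ and $Z$ by the same base change. They are then defined, together with all endomorphisms of $A$, over a finite extension $L$ of $W[1/p]$.

The Galois group of $L$ acts trivially on the $\ell$-adic cohomology of the surface. Hence its action on $H^1(A,\mathbb Q_\ell)$ commutes with all $\rho(x)$ and with $\operatorname{End}(A)$. By (iii) it acts by scalars, and by the Weil pairing these are $\pm1$. After extending $L$, the variety $A$ has good reduction [22].

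Let $A_X$ be the reduction, and let $Z_X$ be the specialization of $Z$. The comparison of de Rham and crystalline cohomology is compatible with products and cycle classes [2, 6]. The crystalline cohomology groups involved are torsion free. So (i) and (ii) hold over $W$, and (iii) holds over $W[1/p]$. Formula (3.2.1) follows from $F[Z_X]=p^{g+1}[Z_X]$.

The space $H(X)[1/p]$ is spanned by $\varphi$-invariant vectors. By (3.2.1) and (iii), $\operatorname{End}(D_X)[1/p]$ is spanned by maps commuting with $F$. Therefore $D_X$ has only one slope, and $A_X$ is supersingular. ∎

### 3.3. The image of Frobenius

For the rest of the paper, $p\nmid14c$. Since $h^2$ is a unit, we can choose (1.1.3) with $h\in N_1(X)$. Then (3.1.2) holds on $H_0(X)$.

**Lemma 3.3.1.** *Let $\varepsilon\in\varphi H_0(X)\setminus H_0(X)$, and put $\omega=p\varepsilon$. Then $\omega\in H_0(X)$, and*
$$
FD_X=\{u\in D_X\mid \rho_X(\omega)u\in pD_X\}.
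\tag{3.3.1}
$$

*Proof.* We drop the index $X$. Since $(H_0+\varphi H_0)/H_0$ has length one, $\omega\in H_0\setminus pH_0$. Also $\omega^2=p^2\varepsilon^2\equiv0\bmod p$. Choose $\omega'\in H_0$ with $\omega\cdot\omega'=1$. On $D/pD$ we have
$$
\rho(\omega)^2=0,\qquad \rho(\omega)\rho(\omega')+\rho(\omega')\rho(\omega)=2c\ne0 .
$$
So the kernel of $\rho(\omega)$ on $D/pD$ equals its image, and it has dimension $g$.

By (3.2.1), $\rho(\varepsilon)$ preserves $FD$. Hence $\rho(\omega)FD\subset pD$, and $FD/pD$ lies in this kernel. But $FD/pD$ also has dimension $g$. ∎

## 4. Algebraicity of all Tate classes on $X\times Y$

### 4.1. Isometries with coefficients in $W$

Put
$$
R=R(X,Y)=\{f\in\operatorname{Hom}(N_0(X),N_0(Y))\mid fH_0(X)\subset H_0(Y)\}.
\tag{4.1.1}
$$
Extending maps by zero on $N_1(X)$, we regard $R$ as a submodule of $T(X,Y)$. Let $R_{\rm alg}\subset R$ consist of the $\mathbb Z_p$-linear combinations of classes of cycles. By Sect. 2.1,
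$$
N_0(X)\otimes N_0(Y)=p\operatorname{Hom}(N_0(X),N_0(Y))\subset R_{\rm alg},
\tag{4.1.2}
$$
and the quotient of $R$ by this submodule is $\mathcal H(X,Y)$.

An element $\gamma\in R\otimes W$ need not commute with $\varphi$. However, it maps $H_0(X)$ to $H_0(Y)$, and it maps $\varphi H_0(X)$ to $\varphi H_0(Y)$. If $\gamma$ preserves the forms, both maps are bijective, since these lattices are unimodular. In that case $\varphi^{-1}\gamma\varphi$ is again an isometry in $R\otimes W$.

The main step is

**Theorem 4.1.1.** *Every isometry $\gamma\in R\otimes W$ from $H_0(X)$ onto $H_0(Y)$ belongs to $R_{\rm alg}\otimes W$.*

*Proof.* The lattice $H_0(X)$ with the form $c\,(x\cdot y)$ is unimodular of even rank. Since $k$ is algebraically closed and $p$ is odd, it is a sum of hyperbolic planes. Its Clifford algebra is therefore a matrix algebra over $W$.

This algebra acts on $D_X$ through $\rho_X$ and on $D_Y$ through $\rho_Y\gamma$. Both modules are free of rank $2g$ over $W$, so they are isomorphic. We obtain a $W$-linear isomorphism $a:D_X\to D_Y$ with
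$$
a\,\rho_X(x)\,a^{-1}=\rho_Y(\gamma x),\qquad x\in H_0(X).
\tag{4.1.3}
$$

Let us prove that
$$
a\in\operatorname{Hom}(A_Y,A_X)\otimes W,\qquad a^{-1}\in\operatorname{Hom}(A_X,A_Y)\otimes W .
\tag{4.1.4}
$$
Take $\varepsilon$ as in Lemma 3.3.1. Then $\gamma\varepsilon\in\varphi H_0(Y)\setminus H_0(Y)$. Apply (3.3.1) to both surfaces and use (4.1.3). We get $a(FD_X)=FD_Y$.

Thus $\psi(a)=F^{-1}aF$ is again an isomorphism $D_X\to D_Y$. By (3.2.1), it satisfies (4.1.3) for the isometry $\varphi^{-1}\gamma\varphi\in R\otimes W$. So the argument can be repeated, and
$$
M=\sum_{j\ge0}W\psi^j(a)\subset\operatorname{Hom}_W(D_X,D_Y).
\tag{4.1.5}
$$

The module $M$ has finite rank, and $\psi M\subset M$. Both abelian varieties are supersingular, so all slopes of $\psi$ are zero. Hence the determinant of $\psi$ on $M$ is a unit. By Lang's theorem, $M$ has a basis of maps commuting with $F$.

Such maps are exactly the elements of $\operatorname{Hom}(A_Y,A_X)\otimes\mathbb Z_p$. Indeed, the natural injection
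$$
\operatorname{Hom}(A_Y,A_X)\otimes\mathbb Z_p\to\operatorname{Hom}_{W,F}(D_X,D_Y)
$$
has torsion-free cokernel. Both sides have rank $4g^2$, since both varieties are isogenous to the $g$-th power of a supersingular elliptic curve [17]. This proves the first part of (4.1.4). The second follows by symmetry, because $\gamma^{-1}=\gamma^*\in R(Y,X)\otimes W$.

Now let $\alpha:A_Y\to A_X$ and $\beta:A_X\to A_Y$ be any homomorphisms. Write $(x,y,s,t)$ for a point of $X\times Y\times A_X\times A_Y$. Pull back $Z_X$ by the map $(x,s,\alpha t)$, and pull back $Z_Y$ by the map $(y,t,\beta s)$. Multiply these two cycles and push the product forward to $X\times Y$. The result has codimension $2(g+1)-2g=2$. By (i), its class lies in $H(X)\otimes H(Y)$ and is, up to sign, the bilinear form
$$
(x,y)\mapsto\operatorname{tr}\bigl(\alpha^*\rho_X(x)\,\beta^*\rho_Y(y)\bigr).
\tag{4.1.6}
$$
Here $\alpha^*$ and $\beta^*$ denote the pull-backs on $H^1_{\rm cris}$.

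Expression (4.1.6) is additive in $\alpha$ and in $\beta$. By (4.1.4), it remains a $W$-linear combination of classes of cycles when $\alpha^*,\beta^*$ are replaced with $a,a^{-1}$. For $x\in H_0(X)$ and $y\in H_0(Y)$, formulas (4.1.3) and (3.1.2) give
$$
\operatorname{tr}\bigl(a\rho_X(x)a^{-1}\rho_Y(y)\bigr)=\operatorname{tr}\bigl(\rho_Y(\gamma x)\rho_Y(y)\bigr)=2gc\,(\gamma x\cdot y).
\tag{4.1.7}
$$
The number $2gc=2^{20}c$ is a unit in $W$.

Finally, the projector onto $H_0(X)$ is algebraic over $\mathbb Z_p$. It equals
$$
\Delta_X-[\mathrm{pt}\times X]-[X\times\mathrm{pt}]-\sum n_i\times n_i^\vee ,
$$
where $(n_i)$ and $(n_i^\vee)$ are dual bases of $N_1(X)$. The same holds for $Y$. Composing our class with these two projectors and dividing by $2gc$, we get $\gamma$. ∎

### 4.2. Isometries span all classes

**Lemma 4.2.1.** *If $\mathcal H(X,Y)\neq0$, then the $k$-space $\mathcal H(X,Y)\otimes k$ is spanned by isometries $V(X)_k\to V(Y)_k$. Each of them lifts to an isometry in $R\otimes W$.*

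*Proof.* Choose $0\ne\bar f\in\mathcal H(X,Y)$, and put $\lambda=\bar f^*\bar f$. By Theorem 2.2.2, the elements of $\mathcal H(X,Y)\otimes k$ are the maps $\bar f\mu$ with
$$
\mu=(\mu_\tau)\in\mathbb E(X)\otimes k=\prod_{\tau:\mathbb E(X)\to k}k .
$$
The involution permutes the embeddings $\tau$. We have $\lambda_{\tau*}=\lambda_\tau\ne0$, and $\bar f\mu$ is an isometry exactly when
$$
\mu_\tau\,\mu_{\tau*}\,\lambda_\tau=1\quad\text{for all }\tau.
\tag{4.2.1}
$$
If $*=1$, the solutions are $\mu_\tau=\pm\lambda_\tau^{-1/2}$ with independent signs. If $*\ne1$, one coordinate in each pair $\{\tau,\tau*\}$ is an arbitrary non-zero element of $k$. In both cases the solutions span $\mathbb E(X)\otimes k$.

Lift such an isometry to any $\gamma_0\in R\otimes W$. Then $\gamma_0^*\gamma_0=1+pu$, where $u\in\operatorname{End}(N_0(X))\otimes W$ is self-adjoint. Since $p$ is odd, the binomial series for $(1+pu)^{-1/2}$ converges to a self-adjoint element of $1+p\operatorname{End}(N_0(X))\otimes W$. So
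$$
\gamma=\gamma_0(1+pu)^{-1/2}
\tag{4.2.2}
$$
is an isometry. It differs from $\gamma_0$ by an element of $p\operatorname{Hom}(N_0(X),N_0(Y))\otimes W$. By (4.1.2), it belongs to $R\otimes W$ and has the same image in $\mathcal H(X,Y)\otimes k$. ∎

*Proof of Theorem 1.* By Lemma 4.2.1 and Theorem 4.1.1, the map $R_{\rm alg}\otimes W\to\mathcal H(X,Y)\otimes k$ is surjective. Hence $R_{\rm alg}\to\mathcal H(X,Y)$ is surjective. The target is killed by $p$, so each of its elements is induced by a cycle with integer coefficients. Apply Corollary 2.1.2. ∎

**Important Remark.** Our proof gives no bound for $c$. For $p\ge5$ dividing $14c$, Question 1 remains open in the two cases excluded in Theorem 2(c). For $p=3$, Theorem 2.2.2 and Corollary 2.1.2 answer it whenever $\sigma(X)\ne\sigma(Y)$. We make no claim for $p=2$, or about the integral Hodge conjecture for products of complex K3 surfaces.
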